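\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\cb}{\mathcal B}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cgg}{\mathring{\mathcal G}_0^\eta(\beta,\gamma)}
\newcommand{\icgg}{\mathcal G_0^\eta(\beta,\gamma)}
\newcommand{\AY}{\dot A^s_Y}
\newcommand{\HY}{\dot H^s_Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

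\begin{document}

\title{\bf\Large The Exact Range of the Pointwise Characterization of Besov and
Triebel--Lizorkin Spaces on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36; Secondary 46E35, 42B25, 30L99.\endgraf
{\it Key words and phrases.} space of homogeneous type, Besov space, Triebel--Lizorkin space,
Haj\l asz gradient, Carleson packing, critical index.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cx$ be a space of homogeneous type of infinite measure. This article determines all
$p,q\in(0,\infty]$ for which the homogeneous Besov and Triebel--Lizorkin spaces on $\cx$
coincide with the spaces defined by Haj\l asz gradients. For Triebel--Lizorkin spaces this
happens if and only if the smoothness exceeds an explicit index, computed from the Carleson
packing constants of the dyadic cubes that have a descendant of small relative measure.
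For Besov spaces the index depends only on $p$ and the optimal doubling exponent. No lower
bound and no reverse doubling condition is imposed on the measure. The previously known range
turns out to be exact on Ahlfors regular spaces, but too small already for power weights on
$\rr^n$. The sufficiency part is also proved for inhomogeneous spaces, including the case of
finite measure, which was left open by Alvarado, Wang, Yang, and Yuan.
\end{abstract}

\section{Introduction}

Besov and Triebel--Lizorkin spaces of small positive smoothness $s$ can be approached in two
ways. One may decompose a distribution into Littlewood--Paley pieces, which leads to
$\dot B^s_{p,q}$ and $\dot F^s_{p,q}$. Or one may follow Haj\l asz \cite{h96} and bound the
increments of a measurable function by a pointwise inequality. Using one such inequality for
each scale, Koskela, Yang, and Zhou \cite{kyz11} defined the Haj\l asz--Besov spaces
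$\dot N^s_{p,q}$ and the Haj\l asz--Triebel--Lizorkin spaces $\dot M^s_{p,q}$. By means of the
grand Littlewood--Paley functions of \cite{kyz10}, they proved that
$\dot M^s_{p,q}=\dot F^s_{p,q}$ if $p,q>n/(n+s)$ and that $\dot N^s_{p,q}=\dot B^s_{p,q}$ if
$p>n/(n+s)$. Their setting is $\rr^n$ or, more generally, a metric space with a measure that is
doubling with exponent $n$ and also reverse doubling. In the same range, with $p<\infty$, Bonk,
Saksman, and Soto \cite{bss} described $\dot M^s_{p,q}$ on doubling metric spaces through
hyperbolic fillings.

On a general space of homogeneous type $(\cx,d,\mu)$ in the sense of Coifman and Weiss
\cite{cw}, Littlewood--Paley theory rests on the wavelets of Auscher and Hyt\"onen \cite{ah}
and on the reproducing formulae of He et al.\ \cite{hlyy}. The corresponding Besov and
Triebel--Lizorkin spaces were developed by Wang et al.\ \cite{whhy}. Alvarado, Wang, Yang, and
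Yuan \cite[Theorem 2.16]{awyy} extended the two identities above to this setting, with $n$
replaced by the upper dimension $\omega$ and with $p<\infty$ in the first one. They dispense
with reverse doubling, but assume the \emph{weak lower bound}
\begin{equation}\label{wlb}
\mu(B(x_0,r))\ge cr^\omega\qquad\text{for some }x_0\in\cx\text{ and all }r\ge1.
\end{equation}
Their inhomogeneous theorem requires in addition that $\mu(\cx)=\infty$, and the case of finite
measure is left open in \cite[Remark 4.13]{awyy}. The recent extension to matrix-weighted
logarithmic Besov spaces by Li, Yang, and Yuan \cite{lyy} again assumes a weak lower bound.

These results give sufficient conditions. On $\rr^n$, restrictions on $q$ are known to be
necessary in several related problems; see Christ and Seeger \cite{cs} for maximal functions and
differences, and Park \cite{park} for pseudo-differential operators. This suggests asking, for a
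given $\cx$, exactly when the pointwise characterization is true.

The present article answers this question. We attach to $\cx$ an explicit number
$\sigma_{p,q}$ and prove, for all $p,q\in(0,\infty]$ and without \eqref{wlb}, that
$$
\dot M^s_{p,q}(\cx)=\dot F^s_{p,q}(\cx)\iff s>\sigma_{p,q},
\qquad
\dot N^s_{p,q}(\cx)=\dot B^s_{p,q}(\cx)\iff s>\sigma_{p,p}.
$$
The resulting range always contains that of \cite{awyy}, and it can be strictly larger. For the
measure $|x|^a\,dx$ on $\rr^n$ with $a>0$, the first identity holds precisely when
$p>(n+a)/(n+a+s)$ and $q>n/(n+s)$. Thus $p$ and $q$ may be governed by different dimensions.

The article is arranged in the following way.

Section \ref{s2} contains the definitions, the main result (Theorem \ref{main}), and the
computation of $\sigma_{p,q}$ in some examples.

In Section \ref{s3}, we identify $\sigma_{p,q}$ with the growth rate of the powers of a dyadic
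averaging operator (Theorem \ref{spec}).

Section \ref{s4} proves that the condition on $s$ is sufficient. The Sobolev inequality, through
which \eqref{wlb} enters \cite{awyy}, is not used. Section \ref{s5} proves that the condition is
necessary, and in particular that the characterization always fails at the critical index.

Section \ref{s6} treats inhomogeneous spaces, for finite and infinite measure alike
(Theorem \ref{inh}). There we prove sufficiency only.

We close with some notation. We write $a\ls b$ if $a\le Cb$, where $C$ may depend on $\cx$, on
the fixed exponents, and on the fixed approximation of the identity; $a\sim b$ means
$a\ls b\ls a$. Let $\nn:=\{1,2,\dots\}$, $a\wedge b:=\min\{a,b\}$, $a_+:=\max\{a,0\}$, and
$a_-:=(-a)_+$. Integrals are taken with respect to $\mu$, and $\fint_E:=\mu(E)^{-1}\int_E$.
The Hardy--Littlewood maximal operator is denoted by $M$. Operations on sequences of functions,
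and inequalities between them, are understood termwise.

\section{Function spaces and the critical index on spaces of homogeneous type}\label{s2}

A \emph{space of homogeneous type} $(\cx,d,\mu)$ consists of a set, a quasi-metric, and a
doubling measure. Thus $d\ge0$ is symmetric, vanishes exactly on the diagonal, and satisfies
$d(x,z)\le A_0[d(x,y)+d(y,z)]$. The volumes $V_r(x):=\mu(B(x,r))$ of the balls
$B(x,r):=\{y:d(x,y)<r\}$ satisfy $0<V_{2r}(x)\le C_{(\mu)}V_r(x)<\infty$. With the best constant
$C_{(\mu)}$, the \emph{upper dimension} is $\omega:=\log_2C_{(\mu)}$. We keep the standing
conventions of \cite{awyy}: balls form bases of open neighborhoods, $\mu$ is Borel regular, and
points have measure zero. In particular, the Lebesgue differentiation theorem holds (see
\cite{am}). Also, $\mu(\cx)<\infty$ if and only if $\cx$ is bounded (see
\cite[Lemma 8.1]{ah}). The \emph{optimal doubling exponent} is
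$$
\omega_0:=\inf\left\{t>0:\ \sup_{x\in\cx,\,r>0,\,\varrho\ge1}
\frac{V_{\varrho r}(x)}{\varrho^tV_r(x)}<\infty\right\}\in[0,\omega].
$$

Fix a system of dyadic cubes as in \cite[Theorem 2.2]{hk}, with a small parameter
$\delta\in(0,1)$. For each $k\in\zz$, the cubes of generation $k$ form a countable measurable
partition $\cd_k$ of $\cx$, and $\cd_{k+1}$ refines $\cd_k$. Each $I\in\cd_k$ has a center $z_I$
such that
$$
B(z_I,c_1\delta^k)\subset I\subset B(z_I,C_1\delta^k).
$$
A cube carries its generation $k(I)$ as a label, so cubes of different generations are distinct
even if they agree as sets. We write $R\preceq I$ if $R\subset I$ and $k(R)\ge k(I)$. By
doubling, a ball of radius comparable to $\delta^k$ meets boundedly many cubes of $\cd_k$, and
their measures are comparable to that of the ball.

For $\gamma,r>0$, let
$$
D_\gamma(x,y;r):=\frac1{V_r(x)+\mu(B(x,d(x,y)))}\left[\frac r{r+d(x,y)}\right]^\gamma .
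$$
This quantity changes by a bounded factor if $x$ and $y$ are interchanged, or are moved by a
distance $\ls r$. A decomposition into annuli gives
\begin{equation}\label{ann}
D_\gamma(x,y;\delta^k)\ls\sum_{i\ge0}\delta^{i\gamma}
\frac{\one_{B(x,\delta^{k-i})}(y)}{V_{\delta^{k-i}}(x)},
\qquad\text{and hence}\qquad \int_\cx D_\gamma(x,\cdot\,;\delta^k)\ls1 .
\end{equation}

\begin{definition}
Fix $x_0\in\cx$. The space $\cg(\beta,\gamma)$ of \emph{test functions} is normed by the least
$C$ such that
$$
|\phi(x)|\le CD_\gamma(x_0,x;1),\qquad
|\phi(x)-\phi(y)|\le C\left[\frac{d(x,y)}{1+d(x_0,x)}\right]^\beta D_\gamma(x_0,x;1)
$$
whenever $d(x,y)\le(2A_0)^{-1}[1+d(x_0,x)]$. Its elements of integral zero form
$\mathring\cg(\beta,\gamma)$. For $\beta,\gamma\in(0,\eta)$, the closures of $\cg(\eta,\eta)$
and $\mathring\cg(\eta,\eta)$ in $\cg(\beta,\gamma)$ are denoted by $\icgg$ and $\cgg$.
\end{definition}

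Let $[\phi]_\eta:=\sup_{x\ne y}|\phi(x)-\phi(y)|/d(x,y)^\eta$. The boundedly supported functions
with $[\phi]_\eta<\infty$ form a subspace $C^\eta_b$ of $\cg(\eta,\eta)$.

\begin{definition}[see \cite{hlyy}]\label{ati}
Let $\mathcal Y^k$ be the set of centers of generation $k+1$ that are not centers of generation
$k$. For some $\nu>0$ and $a\in(0,1]$, put
$$
\mathcal E_k(x,y):=\frac{1}{\sqrt{V_{\delta^k}(x)V_{\delta^k}(y)}}
\exp\left\{-\nu\left[\frac{d(x,y)}{\delta^k}\right]^a
-\nu\left[\frac{\max\{d(x,\mathcal Y^k),d(y,\mathcal Y^k)\}}{\delta^k}\right]^a\right\}.
$$
An \emph{exp-ATI} of order $\eta\in(0,1)$ is a sequence $\{Q_k\}_{k\in\zz}$ of bounded integral
operators on $L^2(\cx)$ with the following properties.
\begin{enumerate}
\item[(i)] $\sum_kQ_kw=w$ in $L^2(\cx)$ for every $w\in L^2(\cx)$.
\item[(ii)] $|Q_k(x,y)|\ls\mathcal E_k(x,y)$.
\item[(iii)] If $t:=d(x,x')/\delta^k\le1$ and $t':=d(y,y')/\delta^k\le1$, then
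\begin{gather*}
|Q_k(x,y)-Q_k(x',y)|+|Q_k(y,x)-Q_k(y,x')|\ls t^\eta\mathcal E_k(x,y),\\
|Q_k(x,y)-Q_k(x',y)-Q_k(x,y')+Q_k(x',y')|\ls(tt')^\eta\mathcal E_k(x,y).
\end{gather*}
\item[(iv)] $\int_\cx Q_k(x,\cdot)=0=\int_\cx Q_k(\cdot,y)$ for all $x,y\in\cx$.
\end{enumerate}
\end{definition}

The series in (i) converges unconditionally, by the Cotlar--Stein lemma. It follows from
\cite[Proposition 2.10]{hlyy} (see also \cite[Lemma 2.6]{awyy}) that
$Q_k(x,\cdot)\in\mathring\cg(\eta,\eta)$ and that, for each $\Gamma>0$ and all $x,x',y\in\cx$,
\begin{align}
|Q_k(x,y)|&\ls D_\Gamma(x,y;\delta^k),\label{size}\\
|Q_k(x,y)-Q_k(x',y)|&\ls\left[\frac{d(x,x')}{\delta^k}\right]^\eta
\left[D_\Gamma(x,y;\delta^k)+D_\Gamma(x',y;\delta^k)\right].\label{reg}
\end{align}
Taking $\Gamma=2$ in \eqref{size} and using \eqref{ann}, we get, for $\rho>0$,
\begin{equation}\label{tail}
\int_{\cx\setminus B(x,\rho)}\left[|Q_k(x,\cdot)|+|Q_k(\cdot,x)|\right]\ls\delta^k/\rho .
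\end{equation}

For $p,q\in(0,\infty]$ and a sequence $g=\{g_k\}_{k\in\zz}$ of measurable functions, let
\begin{gather*}
\|g\|_{b_{p,q}}:=\big\|\{\|g_k\|_{L^p}\}_k\big\|_{\ell^q},\qquad
\|g\|_{f_{p,q}}:=\big\|\,\|\{g_k\}_k\|_{\ell^q}\big\|_{L^p}\quad(p<\infty),\\
\|g\|_{f_{\infty,q}}:=\sup_J\Bigg(\fint_J\sum_{k\ge k(J)}|g_k|^q\Bigg)^{1/q}\quad(q<\infty),
\qquad f_{\infty,\infty}:=b_{\infty,\infty}.
\end{gather*}
The supremum is over all dyadic cubes. Using balls of radius $\delta^l$ instead of cubes of
generation $l$ gives an equivalent quantity. The letter $Y$ always stands for $b_{p,q}$ or
$f_{p,q}$.

\begin{definition}\label{spaces}
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\beta\wedge\gamma)$.
\begin{enumerate}
\item[(i)] Suppose that $\mu(\cx)=\infty$, and fix an exp-ATI of order $\eta$. The space $\AY$
consists of all $f\in(\cgg)'$ with $\|f\|_{\AY}:=\|\{\delta^{-ks}Q_kf\}_k\|_Y<\infty$. It is the
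\emph{Besov space} $\dot B^s_{p,q}(\cx)$ if $Y=b_{p,q}$, and the \emph{Triebel--Lizorkin space}
$\dot F^s_{p,q}(\cx)$ if $Y=f_{p,q}$.
\item[(ii)] A sequence $g$ of nonnegative measurable functions is an \emph{$s$-Haj\l asz
gradient} of a measurable function $u:\cx\to\mathbb C$ if, for all $k\in\zz$ and all $x,y$
outside a null set,
$$
|u(x)-u(y)|\le d(x,y)^s[g_k(x)+g_k(y)]\qquad\text{when }\delta^{k+1}\le d(x,y)<\delta^k .
$$
The space $\HY$ consists of all $u$ with $\|u\|_{\HY}:=\inf_g\|g\|_Y<\infty$. It is denoted by
$\dot N^s_{p,q}(\cx)$ if $Y=b_{p,q}$, and by $\dot M^s_{p,q}(\cx)$ if $Y=f_{p,q}$.
\end{enumerate}
We write $\HY=\AY$ if every $u\in\HY$ defines an element of $(\cgg)'$ through the absolutely
convergent integrals $\int_\cx u\phi$, and this correspondence is a bijection from $\HY$ modulo
constants onto $\AY$, with equivalent quasi-norms.
\end{definition}

In \cite{whhy,awyy}, part (i) is stated for $p>\omega/[\omega+(\beta\wedge\gamma)]$, with the
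same restriction on $q$ for $\dot F^s_{p,q}$. We use the same formulae for all exponents.

We now define the critical index. The \emph{packing constant} of a family $\cs$ of cubes is
$$
[\cs]:=\sup_J\frac1{\mu(J)}\sum_{I\in\cs,\ I\preceq J}\mu(I).
$$
It lies in $[1,\infty]$ if $\cs\ne\emptyset$, and it is infinite for the family of all cubes.

\begin{definition}\label{index}
For $m\in\nn$ and $L\ge1$, let $\cb(m,L)$ be the family of all cubes $I$ for which there is a
cube $R\preceq I$ with $k(R)=k(I)+m$ and $\mu(R)\le\mu(I)/L$. Let $K(m,L):=[\cb(m,L)]$. For
$p,q\in(0,\infty]$, set
$$
\Lambda_m(p,q):=\sup_{L\ge1,\ \cb(m,L)\ne\emptyset}
L^{\frac1p-1}\,[L\wedge K(m,L)]^{(\frac1q-\frac1p)_+},
\qquad
\sigma_{p,q}:=\lim_{m\to\infty}\frac{\log\Lambda_m(p,q)}{m\log(1/\delta)} .
$$
\end{definition}

The limit exists by Theorem \ref{spec} below. We put $\sigma_Y:=\sigma_{p,q}$ for $Y=f_{p,q}$ and
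$\sigma_Y:=\sigma_{p,p}$ for $Y=b_{p,q}$. We also let
$$
\Delta_m:=\sup\{\mu(I)/\mu(R):\ R\preceq I,\ k(R)=k(I)+m\}.
$$
Then $\Delta_1<\infty$ and $\Delta_{m+m'}\le\Delta_m\Delta_{m'}$.

\begin{proposition}\label{values}
Let $p,q\in(0,\infty]$.
\begin{enumerate}
\item[\rm(i)] One always has
$\omega_0(\frac1p-1)_+\le\sigma_{p,q}\le\omega_0(\frac1{p\wedge q}-1)_+$.
\item[\rm(ii)] If $V_r(x)\sim r^n$ for some $n>0$ and all $x$ and $r$, then
$\sigma_{p,q}=n(\frac1{p\wedge q}-1)_+$.
\item[\rm(iii)] If $\cx=\rr^n$ with the Euclidean distance and $d\mu=|x|^a\,dx$, where $a>0$, then
$$\sigma_{p,q}=\max\left\{0,\ (n+a)\left(\tfrac1p-1\right),\ n\left(\tfrac1q-1\right)\right\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $\Delta_m$ is submultiplicative and is comparable to
$\sup_{x,k}V_{\delta^k}(x)/V_{\delta^{k+m}}(x)$. Hence
$\log\Delta_m/[m\log(1/\delta)]\to\omega_0$. The family $\cb(m,L)$ is nonempty if $L=1$ or
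$L<\Delta_m$, and is empty if $L>\Delta_m$. Since $1\le L\wedge K(m,L)\le L$ when it is nonempty,
$$\Delta_m^{(1/p-1)_+}\le\Lambda_m(p,q)\le\Delta_m^{(1/(p\wedge q)-1)_+}.$$
This gives (i).

In (ii), $\omega_0=n$, and $\cb(m,L)$ contains every cube when $L\le c\delta^{-mn}$. For such $L$
we have $K(m,L)=\infty$, so the upper bound in (i) is attained.

In (iii), $\mu(I)\sim\delta^{kn}(\delta^k+|z_I|)^a$ for $I\in\cd_k$. Therefore
$\Delta_m\sim\delta^{-m(n+a)}$, and again $K(m,L)=\infty$ for $L\le c\delta^{-mn}$. If
$L>C\delta^{-mn}$ with $C$ large, then every $I\in\cb(m,L)\cap\cd_k$ satisfies
$|z_I|<2C_1\delta^k$. Each generation has boundedly many such cubes, and they have measure
$\sim\delta^{k(n+a)}$. As $\mu(J)\gs\delta^{k(J)(n+a)}$ for every cube $J$, we get $K(m,L)\ls1$
for these $L$. It follows that
$$\Lambda_m(p,q)\sim\max\left\{1,\ \delta^{-mn(1/(p\wedge q)-1)},\ \delta^{-m(n+a)(1/p-1)}\right\},$$
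which gives (iii).
\end{proof}

Here is the main result.

\begin{theorem}\label{main}
Let $\cx$ be a space of homogeneous type with $\mu(\cx)=\infty$. Let $\eta$ be as in Definition
\ref{ati}, $\beta,\gamma\in(0,\eta)$, $s\in(0,\beta\wedge\gamma)$, and $p,q\in(0,\infty]$.
\begin{enumerate}
\item[\rm(i)] $\dot M^s_{p,q}(\cx)=\dot F^s_{p,q}(\cx)$ if and only if $s>\sigma_{p,q}$.
\item[\rm(ii)] $\dot N^s_{p,q}(\cx)=\dot B^s_{p,q}(\cx)$ if and only if $s>\sigma_{p,p}$, that is,
if and only if $p>\omega_0/(\omega_0+s)$.
\end{enumerate}
If $s\le\sigma_Y$, then there is no constant $C$ such that $\|u\|_{\AY}\le C\|u\|_{\HY}$ for all
$u\in C^\eta_b$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] By Proposition \ref{values}(i), $p\wedge q>\omega/(\omega+s)$ implies
$s>\sigma_{p,q}$. So Theorem \ref{main} contains \cite[Theorem 2.16]{awyy}, removes the
assumption \eqref{wlb} from it, and adds the spaces $\dot F^s_{\infty,q}$. It applies, for
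example, to $\bigcup_{j\in\nn}[2^{2^j},2^{2^j}+1]\subset\rr$ with density $2^j$ on the $j$th
interval. There $V_r(x_0)\sim\log r$ for large $r$, so both \eqref{wlb} and reverse doubling fail.
\item[(ii)] On an unbounded Ahlfors $n$-regular space, $\dot M^s_{p,q}=\dot F^s_{p,q}$ if and only
if $p\wedge q>n/(n+s)$. In particular, the identity fails for $q=n/(n+s)$, however large $p$ is.
\item[(iii)] For $a\in\nn$, the spaces $(\rr^n,|x|^a\,dx)$ and $(\rr^{n+a},dx)$ have the same
$\omega_0$, but different admissible ranges of $q$. Hence the condition in Theorem \ref{main}(i)
cannot be expressed through $\omega_0$ alone.
\end{enumerate}
\end{remark}

\section{Relation between the critical index and a dyadic averaging operator}\label{s3}

In this section $\mu(\cx)$ may be finite or infinite. A sequence
$\lambda=\{\lambda_k\}_{k\in\zz}$ is called \emph{adapted} if
$\lambda_k=\sum_{I\in\cd_k}\lambda_I\one_I$ with $\lambda_I\in[0,\infty]$. Its \emph{support} is
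the family $\{I:\lambda_I\ne0\}$. If $\|\lambda\|_Y<\infty$, then every $\lambda_I$ is finite.
On adapted sequences, define $U$ and $T_s$ by
$$
(U\lambda)_I:=\fint_I\lambda_{k(I)+1},\qquad T_s\lambda:=\sum_{m\ge0}\delta^{ms}U^m\lambda .
$$
Note that $(U^m\lambda)_I=\fint_I\lambda_{k(I)+m}$. Let $\|U^m\|$ and $\|T_s\|$ denote the best
constants for these operators with respect to $\|\cdot\|_Y$. The operator $T_s$ is a dyadic
version of an operator in \cite[Section 2]{bss}, which is shown there to be bounded for
$p,q>\omega/(\omega+s)$ with $p<\infty$. We need the exact condition.

\begin{theorem}\label{spec}
The limit in Definition \ref{index} exists, and
\begin{equation}\label{rate}
\sigma_Y=\lim_{m\to\infty}\frac{\log\|U^m\|}{m\log(1/\delta)}
=\inf_{m\in\nn}\frac{\log\|U^m\|}{m\log(1/\delta)} .
\end{equation}
Moreover, $\|T_s\|<\infty$ if and only if $s>\sigma_Y$.
\end{theorem}

The proof requires some preparation. Let $\kappa:=\min\{1,p,q\}$. The quasi-norm of $Y$ is
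monotone and passes to increasing limits. By the Minkowski inequality,
\begin{equation}\label{conv}
\bigg\|\sum_i|g^{(i)}|\bigg\|_Y^\kappa
\le\bigg\|\bigg(\sum_i|g^{(i)}|^\kappa\bigg)^{1/\kappa}\bigg\|_Y^\kappa
\le\sum_i\|g^{(i)}\|_Y^\kappa .
\end{equation}
Define the shifts $(\tau_ig)_k:=g_{k+i}$. For $i\ge0$, any sequence $g$, and any adapted
sequence $\lambda$,
\begin{equation}\label{shift}
\|\tau_ig\|_Y\le\|g\|_Y,\qquad\|\tau_{-i}\lambda\|_Y\le(1+i)^{1/q}\|\lambda\|_Y,
\end{equation}
and $\tau_{-i}\lambda$ is adapted. Indeed, shifts are isometries unless $Y=f_{\infty,q}$. In that
case the first bound is immediate, and the second follows from $\lambda_I\le\|\lambda\|_Y$.

We shall use the Fefferman--Stein inequality \cite[Theorem 1.2]{gly}, which says that
$\{g_k\}\mapsto\{Mg_k\}$ is bounded on $f_{p,q}$ for $p\in(1,\infty)$ and $q\in(1,\infty]$. The
next lemma is a variant of an observation of Frazier and Jawerth \cite{fj}.

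\begin{lemma}\label{large}
Fix $n\in\zz$ and $\varrho,c>0$. Let $\lambda$ be adapted and let $g\ge0$. Suppose that
$$
\mu\left(\{x\in B(z_I,\varrho\delta^k):\ g_{k+n}(x)\ge\lambda_I\}\right)\ge c\mu(I)
\qquad\text{for all }k\in\zz\text{ and }I\in\cd_k .
$$
Then $\|\lambda\|_Y\ls\|g\|_Y$, with a constant that also depends on $n$, $\varrho$, and $c$.
\end{lemma}

\begin{proof}
Let $n=0$ and $t:=\kappa/2$. The hypothesis gives $\lambda_k\ls[M(g_k^t)]^{1/t}$. The maximal
theorem then settles the case $Y=b_{p,q}$, and the Fefferman--Stein inequality settles
$Y=f_{p,q}$ with $p<\infty$. Let $Y=f_{\infty,q}$ with $q<\infty$. The balls
$B(z_I,\varrho\delta^k)$, $I\in\cd_k$, have bounded overlap. Hence
$\int_J\lambda_k^q\ls\int_{B(z_J,C\delta^l)}g_k^q$ for $J\in\cd_l$ and $k\ge l$. It remains to sum
over $k\ge l$ and to cover the last ball by boundedly many cubes of $\cd_l$.

If $n>0$, apply this to $\tau_ng$ and use \eqref{shift}. If $n<0$, let
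$\lambda'_J:=\max\{\lambda_I:I\preceq J,\ k(I)=k(J)-n\}$. Then $\lambda'$ satisfies the hypothesis
with $n=0$ and other constants, and $\lambda\le\tau_n\lambda'$. Again \eqref{shift} applies.
\end{proof}

\begin{lemma}\label{carl}
Let $0<q<p\le\infty$, and let $\lambda$ be adapted. Then
$\|\lambda\|_{b_{p,p}}\le\|\lambda\|_{f_{p,q}}$. If $\lambda$ is supported in a family $\cs$ with
$[\cs]<\infty$, then $\|\lambda\|_{f_{p,q}}\ls[\cs]^{1/q-1/p}\|\lambda\|_{b_{p,p}}$.
\end{lemma}

\begin{proof}
For $p=\infty$ both claims follow from the definitions. Let $p<\infty$. The first claim follows
from $\ell^q\subset\ell^p$. For the second, let $t$ be the exponent conjugate to $p/q$, and let
$0\le h\in L^t$. The H\"older inequality and the dyadic Carleson embedding theorem give
$$
\int_\cx h\sum_I\lambda_I^q\one_I
\le\bigg[\sum_I\lambda_I^p\mu(I)\bigg]^{q/p}
\bigg[\sum_{I\in\cs}\mu(I)\Big(\fint_Ih\Big)^t\bigg]^{1/t}
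\ls\|\lambda\|_{b_{p,p}}^q[\cs]^{1-q/p}\|h\|_{L^t}.
$$
The claim follows by duality.
\end{proof}

The third lemma is a stopping time argument of John--Str\"omberg type.

\begin{lemma}\label{layers}
Let $n\in\nn$, and let $\cb$ be a family of cubes with $[\cb]>2n$. Then there are a cube $J$ and a
finite family $\cs\subset\{I\in\cb:I\preceq J\}$ such that $\sum_{I\in\cs}\one_I\le n$ and
$\sum_{I\in\cs}\mu(I)\ge n\mu(J)/2$.
\end{lemma}

\begin{proof}
Passing to a subfamily, we may assume that $\cb$ is finite. The supremum defining $K:=[\cb]$ is
then attained at some $J\in\cb$, since the sum under any cube splits over its maximal terms. Let
$\cs_i$ consist of those $I\in\cb$ with $I\preceq J$ for which exactly $i$ cubes $I'\in\cb$ satisfy
$I\preceq I'\preceq J$. The cubes of $\cs_i$ are disjoint, and their union $G_i$ decreases with
$i$. Every cube of $\bigcup_{i>n}\cs_i$ lies under a cube of $\cs_{n+1}$. Therefore
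$$K\mu(J)\le n\mu(J)+K\mu(G_{n+1}),$$
and so $\mu(G_{n+1})\ge\mu(J)/2$. Take $\cs:=\cs_1\cup\dots\cup\cs_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
If $Y=f_{p,q}$, let $\theta:=(1/q-1/p)_+$ and $\Lambda_m:=\Lambda_m(p,q)$. If $Y=b_{p,q}$, let
$\theta:=0$ and $\Lambda_m:=\Lambda_m(p,p)$. We first show that, for each fixed $\varepsilon>0$
and all $m\in\nn$,
\begin{equation}\label{two}
m^{-\theta}\Lambda_m\ls\|U^m\|\ls m^{1+1/\kappa}\Delta_1^{m\varepsilon}\Lambda_m .
\end{equation}

\emph{Step 1) The upper bound.} Let $\lambda$ be adapted with $\|\lambda\|_Y<\infty$, and let
$I\in\cd_k$. Among the finitely many values $v$ of $\lambda_{k+m}$ on $I$, choose a value $v_I$
that maximizes $v\,\mu(I\cap\{\lambda_{k+m}\ge v\})$. Put
$$E_I:=I\cap\{\lambda_{k+m}\ge v_I\},\qquad w_I:=v_I\mu(E_I)/\mu(I).$$
Then $\mu(I\cap\{\lambda_{k+m}\ge v\})\le w_I\mu(I)/v$ for all $v>0$. In particular,
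$\lambda_{k+m}\le\Delta_mw_I$ on $I$. Consequently,
$$
(U^m\lambda)_I\le\int_0^{\Delta_mw_I}\min\{1,w_I/v\}\,dv=(1+\log\Delta_m)w_I\ls mw_I .
$$
For $L\in\{1,2,4,\dots\}$, let $\cs_L:=\{I:L\le\mu(I)/\mu(E_I)<2L\}$. Since $E_I$ contains a cube
of generation $k(I)+m$, we have $\cs_L\subset\cb(m,L)$. Hence $\cs_L$ is nonempty only if
$L\le\Delta_1^m$, which leaves $\ls m$ values of $L$. Let $v^L$ be the adapted sequence with
entries $v_I$ for $I\in\cs_L$ and $0$ otherwise. Then $U^m\lambda\ls m\sum_LL^{-1}v^L$. By
\eqref{conv}, it suffices to prove, for nonempty $\cs_L$, that
\begin{equation}\label{vL}
\|v^L\|_Y\ls L^{1/p+\varepsilon}[L\wedge K(m,L)]^\theta\|\lambda\|_Y .
\end{equation}
We use the inequality
\begin{equation}\label{cheb}
v_I^t\,\mu(I)\le2L\int_I\lambda_{k+m}^t\qquad(I\in\cs_L\cap\cd_k,\ t>0).
\end{equation}
It implies
\begin{equation}\label{level}
\|v^L_k\|_{L^p}\le(2L)^{1/p}\|\lambda_{k+m}\|_{L^p},
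\end{equation}
which is also clear for $p=\infty$. This proves \eqref{vL} for $Y=b_{p,q}$, including
$f_{\infty,\infty}$.

Let $Y=f_{p,q}$. If $p<\infty$, define $t$ by $1/t=1/p+\theta+\varepsilon$, so that $t<p\wedge q$.
By \eqref{cheb}, $v^L_k\ls[LM(\lambda_{k+m}^t)]^{1/t}$. The Fefferman--Stein inequality gives
$$\|v^L\|_Y\ls L^{1/p+\theta+\varepsilon}\|\lambda\|_Y.$$
If $q<p=\infty$, the same bound follows by summing \eqref{cheb}, with $t=q$, over $I\preceq J$.
This proves \eqref{vL} unless $q<p$ and $K(m,L)<L$. In that remaining case, Lemma \ref{carl} and
\eqref{level} give
$$
\|v^L\|_Y\ls K(m,L)^\theta\|v^L\|_{b_{p,p}}
\ls K(m,L)^\theta L^{1/p}\|\lambda\|_{b_{p,p}}\le K(m,L)^\theta L^{1/p}\|\lambda\|_Y .
$$

\emph{Step 2) The lower bound.} Fix $L$ with $\cb(m,L)\ne\emptyset$. For $I\in\cb(m,L)$, follow the
chain of cubes from $I$ down to a cube $R$ as in Definition \ref{index}. Let $F_I$ be the first
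cube in this chain of measure at most $\mu(I)/L$. Then
$$\mu(I)/(\Delta_1L)\le\mu(F_I)\le\mu(I)/L.$$
Given a finite family $\cs\subset\cb(m,L)$, define an adapted sequence by
$\lambda_{k+m}:=\sum_{I\in\cs\cap\cd_k}\one_{F_I}$. It satisfies $(U^m\lambda)_I\gs1/L$ for
$I\in\cs$.

If $\cs=\{I\}$, then $\|\lambda\|_Y\le[\mu(I)/L]^{1/p}$ and
$\|U^m\lambda\|_Y\gs L^{-1}\mu(I)^{1/p}$. Thus $\|U^m\|\gs L^{1/p-1}$. This is what we need if
$\theta=0$ or $L\wedge K(m,L)<3$.

Otherwise, $Y=f_{p,q}$ with $q<p$. Let $n\ge1$ be the integer part of $[L\wedge K(m,L)]/3$, and
take $J$ and $\cs$ from Lemma \ref{layers}. By the H\"older inequality, or by definition if
$p=\infty$,
$$
\|U^m\lambda\|_Y\gs L^{-1}\mu(J)^{1/p}\bigg(\fint_J\sum_{I\in\cs}\one_I\bigg)^{1/q}
\gs L^{-1}n^{1/q}\mu(J)^{1/p}.
$$
The entries of $\lambda$ are $0$ or $1$. For any cube $J'$, we separate the first $m$ generations
and obtain
$$
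\sum_{j\ge k(J')}\int_{J'}\lambda_j\le m\mu(J')+\sum_{I\in\cs,\ I\preceq J'}\mu(F_I)
\le\left(m+\frac nL\right)\mu(J').
$$
So the support of $\lambda$ has packing constant at most $m+1$. By Lemma \ref{carl},
$$\|\lambda\|_Y\ls m^\theta\|\lambda\|_{b_{p,p}}\le m^\theta[n\mu(J)/L]^{1/p}.$$
Hence $\|U^m\|\gs m^{-\theta}L^{1/p-1}n^\theta$. Taking the supremum over $L$ completes the proof
of \eqref{two}.

\emph{Step 3) Conclusion.} The numbers $\|U^m\|$ are finite and submultiplicative. By Fekete's
lemma, the limit in \eqref{rate} exists and equals the infimum. Since $\varepsilon$ in \eqref{two}
is arbitrary, the limit defining $\sigma_Y$ exists and has the same value.

If $s>\sigma_Y$, then $\|T_s\|<\infty$ by \eqref{conv}. Conversely, let $\|T_s\|<\infty$. We use
the familiar fact that the Neumann series of a positive operator diverges at its spectral radius.
Explicitly, $T_s^2=\sum_m(m+1)\delta^{ms}U^m$, so positivity gives
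$(m+1)\delta^{ms}\|U^m\|\le\|T_s\|^2$. Thus $\|U^m\|<\delta^{-ms}$ for some $m$, and \eqref{rate}
yields $\sigma_Y<s$.
\end{proof}

\section{Pointwise characterization above the critical index}\label{s4}

In this section and the next, $\cx$, $\beta$, $\gamma$, and $s$ are as in Theorem \ref{main}.

\begin{theorem}\label{suff}
If $s>\sigma_Y$, then $\HY=\AY$.
\end{theorem}

The proof is divided into four lemmas. H\"older cut-off functions are well known (see \cite{ah}).
We include a construction to make sure that the exponent of the given exp-ATI is available.

\begin{lemma}\label{cut}
\begin{enumerate}
\item[\rm(i)] For every ball $B(z,r)$, there is a function $\chi$ such that
$\one_{B(z,r/(4A_0^2))}\le\chi\le\one_{B(z,r)}$ and $[\chi]_\eta\ls r^{-\eta}$.
\item[\rm(ii)] $C^\eta_b$ is dense in $\icgg$, and its elements of integral zero are dense in $\cgg$.
\end{enumerate}
\end{lemma}

\begin{proof}
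(i) Let $w:=\one_{B(z,r/(2A_0))}$ and $\rho:=r/(8A_0^3)$. Suppose that $x\in B(z,r/(4A_0^2))$ or
$x\notin B(z,r)$. Then $w$ is equal to $w(x)$ on $B(x',\rho)$ for every $x'\in B(x,\rho)$. By
cancellation and \eqref{tail}, $|Q_jw|\ls\delta^j/r$ on $B(x,\rho)$. So there is a $k$, independent
of $x$ and with $\delta^k\sim r$, such that $\sum_{j\ge k}|Q_jw|\le1/3$ on $B(x,\rho)$.

By \eqref{reg}, $[Q_jw]_\eta\ls\delta^{-j\eta}$. Therefore
$h:=\sum_{j<k}Q_jw=w-\sum_{j\ge k}Q_jw$ has a representative with $[h]_\eta\ls r^{-\eta}$. By
continuity, $|h(x)-w(x)|\le1/3$ for every $x$ as above. Take
$\chi:=\min\{1,(3\operatorname{Re}h-1)_+\}$.

(ii) Let $\phi\in\cg(\eta,\eta)$, and let $\chi^{(r)}$ be the function from (i) for $B(x_0,r)$,
where $r\ge1$. If $d(x,y)\le(2A_0)^{-1}[1+d(x_0,x)]$, then $1+d(x_0,y)\sim1+d(x_0,x)$, and
$\chi^{(r)}(x)\ne\chi^{(r)}(y)$ forces $1+d(x_0,x)\sim r$. Hence the functions
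$\phi(1-\chi^{(r)})$ are uniformly bounded in $\cg(\eta,\eta)$. They vanish on
$B(x_0,r/(4A_0^2))$, so their norms in $\cg(\beta,\gamma)$ are $O(r^{\gamma-\eta})$. Thus
$\phi\chi^{(r)}\to\phi$ as $r\to\infty$. If $\int\phi=0$, subtract $(\int\phi\chi^{(r)})\psi$, where
$\psi\in C^\eta_b$ is fixed and has integral $1$. This correction tends to zero.
\end{proof}

Fix $C_2$ so large that, for $I\in\cd_k$, the ball $B_I:=B(z_I,C_2\delta^k)$ contains
$B(x,(1+4A_0^2C_1)\delta^k)$ for every $x\in I$. Two cubes $I,I'$ of the same generation are
\emph{neighbors} if $B_I\cap B_{I'}\ne\emptyset$; in particular, $I$ is its own neighbor. For
adapted $\lambda$, let $\lambda^*_I$ be the maximum of $\lambda_{I'}$ over the neighbors $I'$ of
$I$. Lemma \ref{large} and doubling give
\begin{equation}\label{star}
\|\lambda^*\|_Y\ls\|\lambda\|_Y,\qquad
\fint_{B(x,\delta^k)}\lambda_{k+m}\ls(U^m\lambda)^*_k(x)\quad(m\ge0).
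\end{equation}

The following lemma takes the place of the Poincar\'e type inequalities in \cite{kyz11,awyy}. For
earlier uses of medians with Haj\l asz gradients, see \cite{gkz}. Neither an exp-ATI nor the
assumption $\mu(\cx)=\infty$ is needed here.

\begin{lemma}\label{med}
Let $s>\sigma_Y$ and $u\in\HY$. There are functions $u_k$, constant on each cube of $\cd_k$, and an
adapted sequence $\Omega$ with $\|\Omega\|_Y\ls\|u\|_{\HY}$ such that, for all $k\in\zz$,
\begin{gather}
|u-u_k|\le\sum_{j>k}\delta^{js}\Omega_j\qquad\text{almost everywhere},\label{med1}\\
\int_\cx|u(y)-u_k(x)|D_\gamma(x,y;\delta^k)\,d\mu(y)\ls\delta^{ks}\Omega_k(x)
\qquad\text{for every }x\in\cx.\label{med2}
\end{gather}
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $u$ is real. Let $a_I$ be a median
of $u$ on $I$, so that both $I\cap\{u\ge a_I\}$ and $I\cap\{u\le a_I\}$ have measure at least
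$\mu(I)/2$. Put $u_k:=\sum_{I\in\cd_k}a_I\one_I$. The Lebesgue differentiation theorem, applied to
the sets $\{t<u<t'\}$ with rational $t,t'$, shows that $u_k\to u$ almost everywhere as
$k\to\infty$. Define
$$
\lambda_I:=\delta^{-k(I)s}\max\{|a_I-a_{I'}|:\ I'\text{ is a neighbor or the parent of }I\}.
$$

We claim that $\|\lambda\|_Y\ls\|u\|_{\HY}$. Let $g$ be an $s$-Haj\l asz gradient of $u$, with
exceptional set $E$, and let $h:=\sum_{i\ge0}\delta^{is}\tau_ig$. Then $\|h\|_Y\ls\|g\|_Y$ by
\eqref{conv} and \eqref{shift}. Moreover,
$$|u(x)-u(y)|\le\delta^{ls}[h_l(x)+h_l(y)]\qquad\text{if }x,y\notin E\text{ and }d(x,y)<\delta^l.$$
Let $I\in\cd_k$, and let $I'$ attain the maximum in $\lambda_I$. There is a fixed $n\in\nn$ such
that $d(x,y)<\delta^{k-n}$ for $x\in I$ and $y\in I'$. Suppose that $a_I\ge a_{I'}$; the other case
is symmetric. For all $x\in(I\setminus E)\cap\{u\ge a_I\}$ and
$y\in(I'\setminus E)\cap\{u\le a_{I'}\}$,
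$$\lambda_I\le\delta^{-ks}[u(x)-u(y)]\le\delta^{-ns}[h_{k-n}(x)+h_{k-n}(y)].$$
Hence $2\delta^{-ns}h_{k-n}\ge\lambda_I$ throughout at least one of these two sets. Lemma
\ref{large} proves the claim.

Since $|u_j-u_{j-1}|\le\delta^{js}\lambda_j$, we have $|u-u_k|\le\sum_{j>k}\delta^{js}\lambda_j$
almost everywhere. Therefore $\fint_I|u-a_I|\le\delta^{k(I)s}(T_s\lambda)_I$ for every cube $I$.
The ball $B(x,\delta^l)$ is covered by the neighbors of the cube of $\cd_l$ containing $x$, and
$\lambda\le T_s\lambda$. Thus
$$\fint_{B(x,\delta^l)}|u-u_l(x)|\ls\delta^{ls}(T_s\lambda)^*_l(x).$$
Taking $l=k-i$ and telescoping from $u_{k-i}(x)$ to $u_k(x)$, we find that
$$
\fint_{B(x,\delta^{k-i})}|u-u_k(x)|\ls\sum_{j=0}^i\delta^{(k-j)s}(T_s\lambda)^*_{k-j}(x).
$$
By \eqref{ann}, the estimate \eqref{med2} holds with
$$\Omega:=\sum_{j\ge0}\delta^{j(\gamma-s)}\tau_{-j}\left[(T_s\lambda)^*\right].$$
So does \eqref{med1}, because $\lambda\le\Omega$. Finally, $\|\Omega\|_Y\ls\|\lambda\|_Y$ by
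\eqref{conv}, \eqref{shift}, \eqref{star}, and Theorem \ref{spec}, since $\sigma_Y<s<\gamma$.
\end{proof}

For the opposite inclusion, we use a dyadic form of the grand Littlewood--Paley function of
\cite{kyz10}. Fix $C_3$ so large that $B(z_I,C_3\delta^{k(I)})$ contains $B_{I'}$ whenever $I'$ is
a neighbor or the parent of $I$. For $I\in\cd_k$, let $\ct(I)$ be the set of all functions $\phi$
that vanish outside $B(z_I,C_3\delta^k)$ and satisfy
$$\int_\cx\phi=0,\qquad\sup|\phi|+\delta^{k\eta}[\phi]_\eta\le1/\mu(I).$$
For $f\in(\cgg)'$, define the adapted sequence $\Phi=\Phi(f)$ by
$$\Phi_I:=\delta^{-k(I)s}\sup_{\phi\in\ct(I)}|\langle f,\phi\rangle| .$$

We need the discrete Calder\'on reproducing formula \cite[Theorem 5.11]{hlyy}; see also
\cite[Lemma 3.6]{awyy}. It provides a $j_0\in\nn$ with the following property. For any choice of
points $y_R\in R$, there are kernels $\widetilde Q_j$ such that every $f\in(\cgg)'$ satisfies
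\begin{equation}\label{crf}
f=\sum_{j\in\zz}\sum_{R\in\cd_{j+j_0}}\mu(R)\,Q_jf(y_R)\,\widetilde Q_j(\cdot,y_R)
\qquad\text{in }(\cgg)'.
\end{equation}
Here $\int_\cx\widetilde Q_j(\cdot,y)=0$ and, with constants independent of the points $y_R$,
\begin{equation}\label{tq}
|\widetilde Q_j(x,y)|\ls D_\gamma(x,y;\delta^j),\qquad
|\widetilde Q_j(x,y)-\widetilde Q_j(x',y)|
\ls\left[\frac{d(x,x')}{\delta^j+d(x,y)}\right]^\beta D_\gamma(x,y;\delta^j)
\end{equation}
whenever $d(x,x')\le(2A_0)^{-1}[\delta^j+d(x,y)]$.

The next lemma follows the scheme of \cite[Theorem 3.3]{awyy}, with Theorem \ref{spec} in place of
the maximal function estimate. Its hypothesis is weaker than $s>\sigma_Y$, and this will matter in
Section \ref{s5}.

\begin{lemma}\label{grand}
If $\sigma_Y<\beta\wedge\gamma$, then $\|\Phi(f)\|_Y\ls\|f\|_{\AY}$ for all $f\in\AY$.
\end{lemma}

\begin{proof}
Choose $\sigma'$ and $\eta'$ with $\sigma_Y<\sigma'$ and $\max\{s,\sigma'\}<\eta'<\beta\wedge\gamma$.
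We first check that, for $I\in\cd_k$, $\phi\in\ct(I)$, and $y\in\cx$,
\begin{equation}\label{ao}
\left|\int_\cx\widetilde Q_j(z,y)\phi(z)\,d\mu(z)\right|
\ls\delta^{|j-k|\eta'}D_\gamma(z_I,y;\delta^{j\wedge k}).
\end{equation}
Fix any $n_0\in\nn$ with $C_3\delta^{n_0}\le(2A_0)^{-1}$. There are four cases.
\begin{itemize}
\item If $|j-k|\le n_0$, use the first bound in \eqref{tq} and $\|\phi\|_{L^1}\ls1$.
\item If $k-j>n_0$, use $\int\phi=0$ to subtract $\widetilde Q_j(z_I,y)$, and apply the second
bound in \eqref{tq}.
\item If $j-k>n_0$ and $d(y,z_I)\ge2A_0C_3\delta^k$, then
$|\widetilde Q_j(z,y)|\ls\delta^{(j-k)\gamma}D_\gamma(z_I,y;\delta^k)$ wherever $\phi(z)\ne0$.
\item If $j-k>n_0$ and $d(y,z_I)<2A_0C_3\delta^k$, use the cancellation of $\widetilde Q_j$ to
subtract $\phi(y)$. Since $|\phi(z)-\phi(y)|\ls[d(z,y)/\delta^k]^{\eta'}/\mu(I)$, the left side of
\eqref{ao} is at most a constant times
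$$\frac{\delta^{(j-k)\eta'}}{\mu(I)}\int_\cx D_{\gamma-\eta'}(\cdot\,,y;\delta^j)
\ls\delta^{(j-k)\eta'}D_\gamma(z_I,y;\delta^k).$$
\end{itemize}

For $R\in\cd_{j+j_0}$, choose $y_R\in R$ so that $|Q_jf(y_R)|$ does not exceed a median of $|Q_jf|$
on $R$. Put $\lambda_R:=\delta^{-js}|Q_jf(y_R)|$. Lemma \ref{large}, with $n=-j_0$, gives
$\|\lambda\|_Y\ls\|f\|_{\AY}$. By \eqref{crf} and \eqref{ao},
$$
\Phi_k(x)\ls\sum_{j\in\zz}\delta^{(j-k)s+|j-k|\eta'}
\int_\cx D_\gamma(x,y;\delta^{j\wedge k})\lambda_{j+j_0}(y)\,d\mu(y).
$$
Write $j=k+n$ and apply \eqref{ann} and \eqref{star}. This gives
$$
\Phi\ls\sum_{n\in\zz}\sum_{i\ge0}\delta^{ns+|n|\eta'+i\gamma}\,
\tau_{-n_--i}\left[(U^{n_++i+j_0}\lambda)^*\right].
$$
By Theorem \ref{spec}, $\|U^m\|\ls\delta^{-m\sigma'}$. So, by \eqref{shift} and \eqref{star}, the
quasi-norm of the general term is at most a constant times
$$
(1+|n|+i)^{1/q}\,\delta^{n_+(s+\eta'-\sigma')+n_-(\eta'-s)+i(\gamma-\sigma')}\|\lambda\|_Y .
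$$
The numbers $s+\eta'-\sigma'$, $\eta'-s$, and $\gamma-\sigma'$ are positive. Hence \eqref{conv}
gives the lemma.
\end{proof}

For $I\in\cd_k$, let $\chi_I$ be the function of Lemma \ref{cut}(i) for the ball
$B(z_I,4A_0^2C_1\delta^k)$. It equals $1$ on $I$, and it vanishes outside $B_J$ whenever
$I\preceq J$. Put $\psi_I:=\chi_I/\int_\cx\chi_I$. If $I'$ is a neighbor or the parent of $I$, then
$\psi_I-\psi_{I'}$ is a bounded multiple of an element of $\ct(I)$. Therefore
\begin{equation}\label{psi}
|\langle f,\psi_I-\psi_{I'}\rangle|\ls\delta^{ks}\Phi_I .
\end{equation}

\begin{lemma}\label{rep}
Let $s>\sigma_Y$, and let $f\in(\cgg)'$ satisfy $\|\Phi(f)\|_Y<\infty$. Then there is a $v\in\HY$
such that $f=v$ in $(\cgg)'$ and $\|v\|_{\HY}\ls\|\Phi(f)\|_Y$.
\end{lemma}

\begin{proof}
Fix a cube $I_0$. Let $c_I:=\langle f,\psi_I-\psi_{I_0}\rangle$ and
$v_j:=\sum_{I\in\cd_j}c_I\one_I$. By \eqref{psi}, $|v_j-v_{j-1}|\ls\delta^{js}\Phi_j$. By Theorem
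\ref{spec}, every entry of $T_s\Phi$ is finite. So, for every ball $B$,
\begin{equation}\label{loc}
\sum_{j\ge0}\delta^{js}\int_B\Phi_j
\le\sum_{I\in\cd_0,\ I\cap B\ne\emptyset}\mu(I)(T_s\Phi)_I<\infty .
\end{equation}
Hence $v_j$ converges to a function $v$, almost everywhere and in $L^1(B)$ for every ball $B$.

If $d(x,y)<\delta^k$, then the cubes of $\cd_k$ containing $x$ and $y$ are neighbors. Using
\eqref{psi} once more, we get, for such $x$ and $y$ outside a null set,
\begin{equation}\label{vg}
|v(x)-v(y)|\ls\sum_{j\ge k}\delta^{js}[\Phi_j(x)+\Phi_j(y)].
\end{equation}
Thus a constant multiple of $\sum_{i\ge0}\delta^{is}\tau_i\Phi$ is an $s$-Haj\l asz gradient of $v$,
and $\|v\|_{\HY}\ls\|\Phi\|_Y$. By \eqref{med2} with $k=0$ and $x=x_0$, the function $v$ defines a
continuous functional on $\cg(\beta,\gamma)$.

By Lemma \ref{cut}(ii), it remains to show that $\langle f,\phi\rangle=\int v\phi$ for each
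$\phi\in C^\eta_b$ with $\int\phi=0$. For $j\ge0$ and $I\in\cd_j$, let
$\zeta_I:=\chi_I/\sum_{I'\in\cd_j}\chi_{I'}$. These functions form a partition of unity, and
$[\zeta_I]_\eta\ls\delta^{-j\eta}$. With $\alpha_I:=\int\phi\zeta_I$, we have $\sum_I\alpha_I=0$ and
\begin{equation}\label{dec}
\phi=\sum_{I\in\cd_j}(\phi\zeta_I-\alpha_I\psi_I)+\sum_{I\in\cd_j}\alpha_I(\psi_I-\psi_{I_0}).
\end{equation}
Only finitely many cubes contribute, and they all lie in a ball $B$ that depends on $\phi$ but not
on $j$. Each term of the first sum belongs to $C_\phi\mu(I)\ct(I)$, with $C_\phi$ independent of $j$
and $I$. The value of $f$ on the second sum is $\int\phi\sum_Ic_I\zeta_I$, and
$|\sum_Ic_I\zeta_I-v_j|\ls\delta^{js}\Phi_j$ by \eqref{psi}. Therefore
$$
\left|\langle f,\phi\rangle-\int_\cx v_j\phi\right|\le C'_\phi\,\delta^{js}\int_B\Phi_j .
$$
The right side tends to $0$ by \eqref{loc}, while $\int v_j\phi\to\int v\phi$.
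\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $u\in\HY$. By \eqref{med2}, $\int_\cx|u|D_\gamma(x_0,\cdot\,;1)<\infty$, so $u$ defines an element
of $(\cgg)'$. The cancellation of $Q_k$, \eqref{size}, and \eqref{med2} give
$|Q_ku|\ls\delta^{ks}\Omega_k$. Hence $\|u\|_{\AY}\ls\|u\|_{\HY}$.

If $u$ defines the zero functional, then $\int u\psi_I$ does not depend on $I$, and $u$ is constant
almost everywhere by the Lebesgue differentiation theorem. Finally, $\sigma_Y<s<\beta\wedge\gamma$,
so Lemmas \ref{grand} and \ref{rep} show that every $f\in\AY$ is defined by some $v\in\HY$ with
$\|v\|_{\HY}\ls\|f\|_{\AY}$.
\end{proof}

\section{Failure of the pointwise characterization at and below the critical index}\label{s5}

\begin{theorem}\label{nec}
Suppose that, for some constant $C$,
\begin{equation}\label{hyp}
\|u\|_{\AY}\le C\|u\|_{\HY}\qquad\text{for all }u\in C^\eta_b .
\end{equation}
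Then $s>\sigma_Y$.
\end{theorem}

We test \eqref{hyp} on sums of bumps. For $R\in\cd_j$, let $\varphi_R$ be the function of Lemma
\ref{cut}(i) for $B(z_R,c_1\delta^j)$. Thus $0\le\varphi_R\le\one_R$, $\int\varphi_R\sim\mu(R)$, and
$[\varphi_R]_\eta\ls\delta^{-j\eta}$. Two lemmas are needed.

\begin{lemma}\label{syn}
Let $\lambda$ be adapted, with finite support and finite entries, and let
$\varepsilon_R\in\{-1,1\}$. Put $W_j:=\sum_{R\in\cd_j}\varepsilon_R\lambda_R\varphi_R$ and
$u:=\sum_j\delta^{js}W_j$. Then $u\in C^\eta_b$ and $\|u\|_{\HY}\ls\|\lambda\|_Y$.
\end{lemma}

\begin{proof}
Only the cubes containing $x$ or $y$ contribute to $W_j(x)-W_j(y)$. Hence
\begin{equation}\label{W}
|W_j(x)-W_j(y)|\ls\min\left\{1,[d(x,y)/\delta^j]^\eta\right\}[\lambda_j(x)+\lambda_j(y)].
\end{equation}
So a constant multiple of
$\sum_{i\ge0}\delta^{is}\tau_i\lambda+\sum_{i\ge1}\delta^{i(\eta-s)}\tau_{-i}\lambda$ is an
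$s$-Haj\l asz gradient of $u$. Now apply \eqref{conv} and \eqref{shift}.
\end{proof}

Definition \ref{ati} contains no lower bound for the kernels. The following substitute holds for
every exp-ATI.

\begin{lemma}\label{nondeg}
There are constants $\varrho,c>0$ with the following property. If $I\in\cd_k$ and $w\ge0$ is a bounded
measurable function vanishing outside $I$, then
$$
\mu\bigg(\bigg\{x\in B(z_I,\varrho\delta^k):\ w(x)+\sum_{j\ge k}|Q_jw(x)|\ge c\fint_Iw\bigg\}\bigg)
\ge c\mu(I).
$$
\end{lemma}

\begin{proof}
We may assume that $\fint_Iw=1$. Let $B:=B(z_I,\varrho\delta^k)$ with $\varrho\ge2A_0C_1$, and let
$$h:=\sum_{j<k}Q_jw=w-\sum_{j\ge k}Q_jw\qquad\text{in }L^2(\cx).$$
If $y\in I$ and $x\notin B$, then $d(x,y)\ge\varrho\delta^k/(2A_0)$. Since $\int_\cx Q_jw=0$,
\eqref{tail} gives $|\int_BQ_jw|\ls\delta^{j-k}\mu(I)/\varrho$. We can therefore fix $\varrho$,
independently of $I$ and $w$, so that
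\begin{equation}\label{mass}
\left|\int_Bh-\mu(I)\right|\le\frac{\mu(I)}2 .
\end{equation}
For $j<k$ and $x,x'\in B$, \eqref{reg} gives $|Q_jw(x)-Q_jw(x')|\ls\delta^{(k-j)\eta}$. Thus the
essential oscillation of $h$ on $B$ is $\ls1$. Together with \eqref{mass}, this shows that $|h|\ls1$
almost everywhere on $B$. But \eqref{mass} also gives $\fint_B|h|\gs1$. Hence $|h|\gs1$ on a subset
of $B$ of measure $\gs\mu(I)$. Since $|h|\le w+\sum_{j\ge k}|Q_jw|$ almost everywhere, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $\lambda$ be adapted, with finite support and finite entries. By monotone convergence, such
sequences suffice for estimating $\|U^m\|$ and $\|T_s\|$. Implicit constants may now depend on the
constant in \eqref{hyp}.

\emph{Step 1) We show that $\sigma_Y\le s$.} Fix $m\in\nn$. For each cube $I$, let
$$w_I:=\sum_{R\preceq I,\ k(R)=k(I)+m}\lambda_R\varphi_R .$$
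Then $0\le w_I\le\lambda_{k(I)+m}\one_I$ and $\fint_Iw_I\sim(U^m\lambda)_I$. Assign independent
symmetric random signs $\varepsilon_I$ to the finitely many cubes with $w_I\ne0$, and put
$$u_\varepsilon:=\sum_I\varepsilon_I\delta^{[k(I)+m]s}w_I,\qquad
F_j:=\max_I\delta^{[k(I)-j]s}|Q_jw_I| .$$
By Lemma \ref{syn} and \eqref{hyp}, $\|u_\varepsilon\|_{\AY}\ls\|\lambda\|_Y$ for every choice of
signs. Since $\max\{|b+a|,|b-a|\}\ge|a|$, one has
$\max_I|a_I|^\kappa\le2\,\mathbb E|\sum_I\varepsilon_Ia_I|^\kappa$ for all complex numbers $a_I$.
Hence
$$(\delta^{ms}F_j)^\kappa\le2\,\mathbb E\left|\delta^{-js}Q_ju_\varepsilon\right|^\kappa.$$
The expectation is a finite average, so \eqref{conv} gives $\|F\|_Y\ls\delta^{-ms}\|\lambda\|_Y$.

For $I\in\cd_k$, we have
$$
w_I+\sum_{j\ge k}|Q_jw_I|\le g_k,\qquad\text{where }
g:=\tau_m\lambda+\sum_{i\ge0}\delta^{is}\tau_iF .
$$
Lemma \ref{nondeg} and Lemma \ref{large}, with $n=0$, now give
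$$\|U^m\lambda\|_Y\ls\|g\|_Y\ls\delta^{-ms}\|\lambda\|_Y.$$
The constants do not depend on $m$. Therefore $\sigma_Y\le s$ by \eqref{rate}.

\emph{Step 2) We exclude equality.} Let $W_j$ and $u$ be as in Lemma \ref{syn}, with all signs
positive, and let $\Phi:=\Phi(u)$. By Step 1, $\sigma_Y<\beta\wedge\gamma$. So Lemma \ref{grand}
applies, and together with \eqref{hyp} and Lemma \ref{syn} it gives $\|\Phi\|_Y\ls\|\lambda\|_Y$.

Let $x\in I\in\cd_k$. Since $W_j\ge0$ and $\psi_I\gs\one_I/\mu(I)$,
\begin{align*}
\delta^{ks}(T_s\lambda)_I&\ls\sum_{j\ge k}\delta^{js}\int_\cx W_j\psi_I\\
&=\left[\int_\cx u\psi_I-u(x)\right]+\sum_{j\ge k}\delta^{js}W_j(x)
+\sum_{j<k}\delta^{js}\left[W_j(x)-\int_\cx W_j\psi_I\right].
\end{align*}
We estimate the three terms in turn. As $u$ is continuous, we may telescope along the cubes that
contain $x$. By \eqref{psi}, the first term is then $\ls\sum_{j>k}\delta^{js}\Phi_j(x)$. In the second
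term, $W_j\le\lambda_j$. For the third term, let $j<k$ and $I\preceq J\in\cd_j$. The function $\psi_I$
vanishes outside $B_I\cap B_J$, so \eqref{W} gives
$$\left|W_j(x)-\int_\cx W_j\psi_I\right|\ls\delta^{(k-j)\eta}\lambda^*_j(x).$$
Altogether,
$$
T_s\lambda\ls\sum_{i\ge0}\delta^{is}\tau_i(\Phi+\lambda)
+\sum_{i\ge1}\delta^{i(\eta-s)}\tau_{-i}(\lambda^*).
$$
By \eqref{conv}, \eqref{shift}, and \eqref{star}, $\|T_s\lambda\|_Y\ls\|\lambda\|_Y$. Thus
$\|T_s\|<\infty$, and Theorem \ref{spec} gives $s>\sigma_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s>\sigma_Y$, then $\HY=\AY$ by Theorem \ref{suff}. This identity implies \eqref{hyp}, which in
turn implies $s>\sigma_Y$ by Theorem \ref{nec}. The reformulation in (ii) holds because
$\sigma_{p,p}=\omega_0(1/p-1)_+$ by Proposition \ref{values}(i).
\end{proof}

\section{Inhomogeneous spaces of finite or infinite measure}\label{s6}

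Now $\mu(\cx)$ may be finite or infinite. An \emph{exp-IATI} is a sequence $\{Q_k\}_{k\ge0}$ as in
Definition \ref{ati}, with two changes for $k=0$: the term involving $\mathcal Y^0$ is omitted, and
the kernel $Q_0$ has integral $1$ in each variable. The bounds \eqref{size}--\eqref{tail} remain
true. When $\mu(\cx)=\infty$, the number $\eta$ is, as in \cite{awyy}, also the order of an exp-ATI.

The inhomogeneous reproducing formula \cite[Theorems 6.10 and 6.13]{hlyy} (see also
\cite[Lemma 4.3]{awyy}) provides $N,j_0\in\nn$ such that \eqref{crf} and \eqref{tq} hold for
$f\in(\icgg)'$, with convergence in that space, after the following changes. The sum runs over
$j\ge0$. For $j\le N$, the number $Q_jf(y_R)$ is replaced by $\fint_RQ_jf$. For $j=0$, the function
$\widetilde Q_0(\cdot,y_R)$ is replaced by $\fint_R\widetilde Q_0(\cdot,y)\,d\mu(y)$. The kernels
$\widetilde Q_j$ have integral zero only for $j>N$.

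\begin{definition}
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\beta\wedge\gamma)$. Let $Y=b_{p,q}$ with
$p,q\in(0,\infty]$, or $Y=f_{p,q}$ with $p\in(0,\infty)$ and $q\in(0,\infty]$. For $f\in(\icgg)'$,
put
$$
e_k:=0\ \ (k<0),\qquad
e_k:=\sum_{R\in\cd_{k+j_0}}\one_R\fint_R|Q_kf|\ \ (0\le k\le N),\qquad
e_k:=\delta^{-ks}|Q_kf|\ \ (k>N).
$$
The space $A^s_Y$ consists of all $f$ with $\|f\|_{A^s_Y}:=\|\{e_k\}_k\|_Y<\infty$.
\end{definition}

Up to equivalence of quasi-norms, $A^s_Y$ is the space $B^s_{p,q}(\cx)$ or $F^s_{p,q}(\cx)$ of
\cite{whhy,awyy}. The spaces $N^s_{p,q}(\cx)$ and $M^s_{p,q}(\cx)$ of \cite{awyy} are
$h^p\cap\HY$, where $h^p$ is the local Hardy space of \cite{hyy}. Its quasi-norm is
$\|\mathcal M_0^+f\|_{L^p}$, where $\mathcal M^+_0f:=\sup_{k\ge0}|P_kf|$, except that for $k\le N$
the function $|P_kf|$ is replaced by its supremum over each cube of $\cd_{k+j_0}$. About the kernels
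$P_k$ we use only that $|P_k(x,y)|\ls D_\gamma(x,y;\delta^k)$ and $\int_\cx P_k(x,\cdot)=1$.

\begin{theorem}\label{inh}
Let $\cx$ be any space of homogeneous type, and let $\beta$, $\gamma$, $s$, and $Y$ be as above. If
$s>\sigma_Y$, then
$$A^s_Y=L^p\cap\HY=h^p\cap\HY$$
with equivalent quasi-norms. That is, $F^s_{p,q}(\cx)=M^s_{p,q}(\cx)$ if $s>\sigma_{p,q}$, and
$B^s_{p,q}(\cx)=N^s_{p,q}(\cx)$ if $p>\omega_0/(\omega_0+s)$.
\end{theorem}

\begin{proof}
Let $u\in\HY$, and take $u_k$ and $\Omega$ from Lemma \ref{med}. By \eqref{med2}, $u\in(\icgg)'$.
Since $\|\Omega_j\|_{L^p}\le\|\Omega\|_Y$, the function $G:=\sum_{j\ge0}\delta^{js}\Omega_j$ satisfies
$\|G\|_{L^p}\ls\|u\|_{\HY}$. Again by \eqref{med2}, we have everywhere
$$
|P_ku-u_k|\ls\delta^{ks}\Omega_k\ \ (k\ge0),\qquad|Q_0u-u_0|\ls\Omega_0,\qquad
|Q_ku|\ls\delta^{ks}\Omega_k\ \ (k\ge1).
$$
The functions $u_k$ and $\Omega_k$ are constant on the cubes of $\cd_k$. By \eqref{med1},
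$|u_k|\le|u|+G$ for $k\ge0$ and $P_ku\to u$, both almost everywhere. It follows that, almost
everywhere,
$$
|u|\le\mathcal M^+_0u\ls|u|+G,\qquad e_0\ls|u|+G,\qquad e_k\ls\Omega_k\ \ (k\ge1).
$$
This proves that $h^p\cap\HY=L^p\cap\HY\subset A^s_Y$, with the corresponding estimates.

For the converse, we first note that Lemma \ref{cut} is still available. Only bounded $\cx$ needs
comment. If $r$ exceeds the diameter of $\cx$, take $\chi=1$. Otherwise, repeat the proof with the
exp-IATI and with $Q_j:=0$ for $j<0$. Since $r$ is bounded, we can choose $k\ge1$ with
$\delta^k\sim r$, and cancellation was used only for $j\ge k$.

Let $f\in A^s_Y$. Define $\Phi_I$ as before if $k(I)\ge1$. If $k(I)=0$, drop the condition
$\int\phi=0$ from $\ct(I)$. If $k(I)<0$, put $\Phi_I:=0$. In the proof of \eqref{ao}, take $n_0>N$.
The cancellation of $\phi$ is then used only when $k>N$, and that of $\widetilde Q_j$ only when $j>N$.
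So \eqref{ao} holds for all $j,k\ge0$. For $R\in\cd_{j+j_0}$, let $\lambda_R:=0$ if $j<0$, let
$\lambda_R:=\delta^{-js}\fint_R|Q_jf|$ if $0\le j\le N$, and keep the previous choice if $j>N$. The
rest of the proof of Lemma \ref{grand} is unchanged, and it gives $\|\Phi\|_Y\ls\|f\|_{A^s_Y}$.

Now repeat the construction in Lemma \ref{rep} for $j\ge0$, with $\psi_{I_0}$ replaced by $0$. It
yields a function $v$ that satisfies \eqref{vg} for $k\ge0$. In addition, $|v_0|\ls\Phi_0$. Hence
$|v|\ls\sum_{j\ge0}\delta^{js}\Phi_j$ and $\|v\|_{L^p}\ls\|\Phi\|_Y$. For a suitable $C$, the
functions
$$
g_k:=C\sum_{i\ge0}\delta^{is}\Phi_{k+i}\ \ (k\ge0),\qquad g_k:=\delta^{-(k+1)s}|v|\ \ (k<0)
$$
form an $s$-Haj\l asz gradient of $v$, and $\|g\|_Y\ls\|\Phi\|_Y$. With $\psi_{I_0}$ replaced by $0$,
the decomposition \eqref{dec} holds for every $\phi\in C^\eta_b$. So $\langle f,\phi\rangle=\int v\phi$
for all such $\phi$, and $f=v$ in $(\icgg)'$ by Lemma \ref{cut}(ii). The function $v$ is unique by the
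Lebesgue differentiation theorem, and $\|v\|_{L^p}+\|v\|_{\HY}\ls\|f\|_{A^s_Y}$.
\end{proof}

\begin{remark}
By Proposition \ref{values}(i), Theorem \ref{inh} contains \cite[Theorem 4.10]{awyy} and removes both
\eqref{wlb} and the assumption $\mu(\cx)=\infty$ from it. This settles the question in
\cite[Remark 4.13]{awyy} affirmatively. We do not claim that $s>\sigma_Y$ is necessary in Theorem
\ref{inh}, since $\sigma_Y$ also takes arbitrarily large cubes into account.
\end{remark}

\end{document}
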